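\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}\newcommand{\G}{\mathbb G}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}\newcommand{\Fl}{\overline{\mathbb F}_\ell}
\newcommand{\Fc}{\mathcal F}\newcommand{\Gc}{\mathcal G}\newcommand{\Lc}{\mathcal L}
\newcommand{\Rc}{\mathcal R}\newcommand{\Ac}{\mathcal A}\newcommand{\Oc}{\mathcal O}
\newcommand{\Klc}{\mathcal Kl}\newcommand{\lf}{\mathfrak l}
\DeclareMathOperator{\Kl}{Kl}\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\Frob}{Frob}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\Swan}{Swan}
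\DeclareMathOperator{\End}{End}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}

\title[Reductions of exponential sums over prime fields]{Exponential sums over prime fields and the non-vanishing of their reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study exponential sums over $\F_p$ modulo a prime ideal above $\ell\neq p$. The residue field has more than $p$ elements, which is beyond the range of Chebotarev's theorem. We show that the reductions are nevertheless governed by monodromy. For fixed $\ell$, any sum of bounded complexity that is not divisible by $\ell$ has nonzero reduction for $p^{1-O(1/\log\log p)}$ choices of the additive character. If $\ell$ has index $o(\sqrt{\log p})$ modulo $p$, which under GRH is the case for almost all $p$, we determine all valuations above $\ell$. For example, the hyper-Kloosterman sums of a fixed rank prime to $\ell$ then have nonzero and pairwise distinct reductions. We give applications to $L$-values, class numbers and linear complexity.
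\end{abstract}

\maketitle

\section{Introduction}

We consider exponential sums
\begin{equation}\label{eq:W}
W(a)=\sum_{x\in X(\F_p)}\chi(g(x))\,e\left(\frac{a\,h(x)}{p}\right)\qquad(a\in\F_p^\times),
\end{equation}
where $e(z)=e^{2\pi iz}$, $X$ is an affine scheme of finite type over $\F_p$, $g$ and $h$ are polynomials, and $\chi$ is a multiplicative character with $\chi(0)=0$. We say that $W$ has \emph{complexity at most $c$} if $X$ is given by at most $c$ equations in at most $c$ variables, these equations and $g,h$ have degree at most $c$, and $\chi$ has order at most $c$. A basic example is $W(a)=\Kl_n(ba^n)$, where
\[\Kl_n(b)=\sum_{x_1\cdots x_n=b}e\left(\frac{x_1+\dots+x_n}{p}\right)\qquad(b\in\F_p^\times)\]
is the unnormalized hyper-Kloosterman sum. By the work of Deligne and Katz \cite{KatzGKM}, the distribution of such sums in $\mathbb C$ is controlled by monodromy groups.

\subsection{Reductions of exponential sums}

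These sums are also cyclotomic integers. Fisher \cite{Fisher92,Fisher95} and Wan \cite{Wan95} studied Kloosterman sums from this angle, and in particular their distinctness.

Fix a prime ideal $\lf$ of the ring of algebraic integers above a prime $\ell\ne p$. Congruences between algebraic integers will be taken modulo $\lf$, and $\F_\lf=\F_\ell(\zeta_p)$ denotes the residue field of $\Z[\zeta_p]$. Lamzouri and Zaharescu \cite{LZ} proved that the partial sums of the Legendre symbol are equidistributed modulo $\ell$. Perret-Gentil \cite{PG} extended this to other trace functions. He showed in particular that Kloosterman sums over $\F_q$, and short sums of them, are equidistributed in the residue field.

\subsection{The case of prime fields}

These results rest on Chebotarev's theorem, which needs $q$ to exceed a power of $|\F_\lf|$. As $|\F_\lf|>p$, they say nothing about Kloosterman sums over the prime field. This limitation is discussed in \cite[Section 3.5]{PG}, and it reappears in \cite{PGsieve}.

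For $q=p$, it is not even clear how often $W(a)\not\equiv0$. Let
\[r=[\F_p^\times:\langle\ell\rangle]\]
be the number of primes of $\Z[\zeta_p]$ above $\ell$. For trivial $\chi$ and $\ell\nmid W(1)$, we know of three general approaches.
\begin{itemize}
\item The set $\{a:W(a)\not\equiv0\}$ is stable under multiplication by $\ell$, so it has at least $(p-1)/r$ elements. This is only guaranteed to be of size $\log p/\log \ell$.
\item If $|W(a)|\le R$ for all $a$, the norm shows that $W(a)\equiv0$ for a proportion at most $\log R/\log\ell$ of the $a$. Typically $R\ge\sqrt p$, and this is empty for $\ell\le\sqrt p$.
\item Up to $1$, the number of $a$ with $W(a)\not\equiv0$ is the linear complexity of the sequence whose Fourier transform is $W$. Lower bounds for linear complexity follow from bounds for correlations \cite{BW,CGGT}. Combined with Weil's estimate, they give at best $p^{1/2+o(1)}$.
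\end{itemize}
The exponent $1/2$ also occurs in the work of Burungale and Sun \cite{BS} on the analogous question for Dirichlet $L$-values.

\subsection{Overview of the results}

Probabilities refer to the uniform measure on $\F_p^\times$, and $m$ always denotes a positive integer. The statements below will all be deduced from Theorem \ref{thm:main}.

\subsubsection{Arbitrary exponential sums}
The first result reaches the optimal exponent $1$, for all large $p$ and with no geometric hypothesis.

\begin{theorem}\label{thm:general}
For every $c\ge1$ there is an integer $N=N(c)$ with the following property. Let $W$ have complexity at most $c$, and assume that $p>\ell^{5N^{2m}}$.
\begin{enumerate}
\item For every $t\in\Fl$, the set $\{a\in\F_p^\times:W(a)\not\equiv t\}$ is empty or has at least $N^{-1}(p-1)^{1-1/m}$ elements.
\item If $\chi$ is trivial and $\ell$ does not divide $W(1)$ in $\Z[\zeta_p]$, then $W(1)$ is prime to at least $N^{-1}r^{1-1/m}$ of the $r$ primes above $\ell$.
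\end{enumerate}
\end{theorem}

For fixed $c$ and $\ell$, the bound in (1) becomes $p^{1-O(1/\log\log p)}$ when $m$ is chosen maximal. It is $p^{1-o(1)}$ as soon as $\ell=p^{o(1)}$.

\subsubsection{Kloosterman sums and Weil sums}
When $r$ is small, the valuation of every single sum can be computed. By Hooley's method (see \cite{KP}), GRH implies the following: for fixed $\ell$ and any function $\omega(p)\to+\infty$, we have $r\le\omega(p)$ for a set of primes $p$ of density one. So, under GRH, the hypotheses involving $r^2$ below hold for almost all $p$. The statements themselves are unconditional.

\begin{proposition}[Kloosterman sums]\label{prop:Kl}
Let $n\ge2$ be prime to $\ell$, let $I\subset\F_p^\times$ have size $L\ge1$, and put $N=nL+1$. Let $w_b\in\F_\ell^\times$ $(b\in I)$ and $t\in\F_\ell$.
\begin{enumerate}
\item If $p>\ell^{5N^{2m}}$, then
\[P\Big(\sum_{b\in I}w_b\Kl_n(bx)\not\equiv t\Big)\ge r^{-1/m}.\]
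With $p-1$ in place of $r$, this also holds for $w_b\in\Fl^\times$ and $t\in\Fl$.
\item If $p>\ell^{5N^2r^2}$, then $\sum_{b\in I}w_b\Kl_n(b)\not\equiv t$.
\end{enumerate}
\end{proposition}

In particular, if $p>\ell^{5(2n+1)^2r^2}$, the $p-1$ sums $\Kl_n(b)$ have \emph{nonzero and pairwise distinct} reductions. We also get a bound for partial sums, a case that had to be left out in \cite{PG}.

\begin{corollary}[Partial intervals]\label{cor:partial}
Let $n\ge 2$ be prime to $\ell$. Uniformly for $t\in\F_\lf$,
\[\frac{|\{1\le k<p:\sum_{x=1}^k\Kl_n(x)\equiv t\}|}{p}\ll nr\left(\frac{\log\ell}{\log p}\right)^{1/2}.\]
\end{corollary}

For bounded $r$, this is the size of the error terms in \cite{LZ,PG}. The main term $1/|\F_\lf|$ is smaller than it.

\begin{proposition}[Weil sums]\label{prop:Weil}
Let $h\in\F_p[x]$ have degree $d\ge2$ and $d-1$ distinct critical values in $\overline\F_p$. If $h$ does not permute $\F_p$ and $p>\ell^{5d^2r^2}$, then the norm of $\sum_{x\in\F_p}e(h(x)/p)$ is prime to $\ell$.
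\end{proposition}

\subsubsection{$L$-values and class numbers}
The next statement is an analogue of Washington's theorem \cite{Was} in which $p$ varies. Put $\psi(x)=e(x/p)$.

\begin{proposition}[Artin--Schreier twists]\label{prop:L}
Let $\Gc$ be a middle-extension $\Q_\ell$-sheaf on $\A^1_{\F_p}$, tame at every point of $\mathbb P^1$. Put $d=\sum_{x\in\overline\F_p}(\rank\Gc-\dim\Gc_x)$ and $N=(d+1)^d$. Assume that $\tr_{\F_p(x)/\F_p}(x)\ne0$ for every singularity $x\in\overline\F_p$ of $\Gc$. For $T\in\Z_\ell$, the value $L(\Gc\otimes\Lc_{\psi(ax)},T)$ is an $\ell$-adic unit
\begin{enumerate}
\item for a proportion at least $r^{-1/m}$ of the $a\in\F_p^\times$, if $p>\ell^{5N^{2m}}$;
\item for all $a\in\F_p^\times$, if $p>\ell^{5N^2r^2}$.
\end{enumerate}
\end{proposition}

When $p>d$, the condition on traces holds for all but at most $d$ translates of $\Gc$. With $T=1/p$, the proposition covers the central values of twists of elliptic curves over $\F_p(x)$. Now take $T=1$ and $\Gc=h_*\Q_\ell$, for a polynomial $h$ of degree $d+1$ with no critical value of trace zero. Then (2) says that the class number of the curve $y^p-y=h(x)$ over $\F_p$ is prime to $\ell$.

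\subsubsection{Linear complexity}
The linear complexity of a periodic sequence is the least order of a linear recurrence that it satisfies.

\begin{proposition}[Character sequences]\label{prop:LC}
Let $\chi$ have order $d\le c$, let $g\in\F_p[x]$ have degree at most $c$, and let $\phi:\mu_d\cup\{0\}\to\Fl$ be any map. If the sequence $\big(\phi(\chi(g(x)))\big)_{x\in\Z}$ is not constant, its linear complexity is at least $p^{1-O_{c,\ell}(1/\log\log p)}$ as $p\to+\infty$.
\end{proposition}

This includes the binary sequences attached to the Legendre symbols $\big(\frac{g(x)}p\big)$.

\subsection{Method}

The sums $W(a)$ have a large residue field, but they are Fourier transforms of functions coming from $\Q_\ell$-sheaves. Chebotarev's theorem does apply to these over $\F_p$. By itself, this yields a single $a$ with $W(a)\not\equiv0$. However, it applies just as well to products $W(b_1a)\cdots W(b_ma)$, and we show that such products do not vanish on the monodromy group. Hence $m$ suitable dilates of the non-vanishing set always meet, which forces this set to be large.

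Several ingredients are variants of known ideas. Lemma \ref{lemma:cheb} uses the lattice argument of Faltings \cite{Fal}. The permutation of components in Proposition \ref{prop:mult} is familiar from ``escape from subvarieties'' \cite{EMO}. Lemma \ref{lemma:BCH} is the argument behind the BCH bound, and the last step is a tensor power trick.

\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{sec:setup} introduces the class of functions we work with and gives examples.
\item Section \ref{sec:model} defines a model for their valuations and states the main theorem, which is proved in Section \ref{sec:proof}.
\item Section \ref{sec:comp} computes the model in the examples, and Section \ref{sec:appl} deduces the results above.
\item Section \ref{sec:ranges} discusses the ranges and what remains open.
\end{itemize}

\section{Technical setup and examples}\label{sec:setup}

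We embed $\overline\Q$ in $\Ql$ according to $\lf$, and write $|\cdot|_\ell$ for the $\ell$-adic absolute value.

\subsection{Fundamental groups}

For a nonempty open $U\subset\A^1_{\F_p}$, let $\pi(U)$ be its \'etale fundamental group. Let $\deg:\pi(U)\to\widehat\Z$ be the degree, normalized so that the geometric Frobenius $\Frob_{x,p^e}$ at $x\in U(\F_{p^e})$ has degree $e$. We write $\pi^j(U)=\deg^{-1}(j)$, so that $\pi^0(U)$ is the geometric fundamental group. For $U=\G_m$ we simply write $\pi$ and $\pi^j$. We let $I_0,I_\infty\le\pi^0$ be inertia groups and $P_\infty\le I_\infty$ the wild inertia group.

The cover $y^{p-1}=a$ of $\G_m$ gives a character $\kappa:\pi\to\F_p^\times$, normalized by $\kappa(\Frob_{a,p})=a$. We put
\[\Omega_a=\{g\in\pi^1:\kappa(g)=a\}\qquad(a\in\F_p^\times).\]

Let $\Pi$ be the closed subgroup of $\pi^0$ generated by its pro-$p$ subgroups. It is normal in $\pi$ and has no nontrivial finite quotient of order prime to $p$. The quotient $\pi^0/\Pi$ is the procyclic group $\prod_{\ell'\ne p}\Z_{\ell'}(1)$ that classifies Kummer covers. In particular,
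\begin{equation}\label{eq:inertia}
\pi^0=I_0\Pi=I_\infty\Pi.
\end{equation}
For $\gamma\in\pi^1$ and $\tau\in\pi^0$, we have $\tau\gamma\tau^{-1}=\tau^{1-1/p}\gamma$ modulo $\Pi$. The $(p-1)$th powers form the kernel of $\kappa$ on $\pi^0/\Pi$. Therefore
\begin{equation}\label{eq:Omega}
\Omega_a\text{ is the union of the conjugates of }\gamma\Pi,\text{ for any }\gamma\in\Omega_a.
\end{equation}

\subsection{Review of the $\ell$-adic Fourier transform}

An irreducible perverse sheaf $K$ on $\A^1_{\F_p}$ is either punctual, or of the form $\Gc[1]$ with $\Gc$ an irreducible middle-extension sheaf. For $x\in\overline\F_p$, put $d_x(K)=\dim K_x$ in the first case and
\[d_x(K)=\rank\Gc-\dim\Gc_x+\Swan_x\Gc\]
in the second. We extend $d_x$ additively to all perverse sheaves. Ranks, breaks and tameness of $K$ refer to the generic stalk of $\mathcal H^{-1}(K)$, and \emph{tame} means tame at every point of $\mathbb P^1$.

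For $x\in\overline\F_p$, let $\psi_x:\pi^0\to\mu_p$ be the character of the Artin--Schreier sheaf $\Lc_{\psi(xa)}$ in the variable $a$. We have $\psi_{x+y}=\psi_x\psi_y$, and $\psi_x$ is nontrivial on $P_\infty$ if $x\ne0$.

\begin{theorem}[{\cite[Sections 1.2, 1.3, 2.3, 2.4]{Lau}, \cite[Chapter 7]{KatzESDE}}]\label{thm:FT}
Let $\FT$ be the Fourier transform on $D^b_c(\A^1_{\F_p},\Ql)$.
\begin{enumerate}
\item $\FT$ is exact for the perverse $t$-structure, and its square is $[-1]^*$ up to a Tate twist. It exchanges geometrically constant perverse sheaves with those supported at $0$. For the convolution with compact supports, $\FT(C*C')=\FT(C)\otimes\FT(C')[-1]$. Over $\F_{p^e}$, the trace functions satisfy
\[t_{\FT(C),e}(a)=-\sum_{x\in\F_{p^e}}t_{C,e}(x)\psi(\tr(ax)).\]
\item If $K$ is perverse, then
\[\rank\FT(K)=\sum_{x\in\overline\F_p}d_x(K)+\sum_{\beta}\max(0,\beta-1),\]
where $\beta$ runs over the breaks of $K$ at $\infty$, with multiplicity.
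\item If $K$ is perverse and tame, then $\FT(K)|_{\G_m}=\Fc[1]$ with $\Fc$ lisse and tame at $0$. The group $P_\infty$ acts on $\Fc$ as the sum of the characters $\psi_x$, with multiplicities $d_x(K)$.
\end{enumerate}
\end{theorem}

\subsection{Admissible sheaves}

\begin{definition}
A lisse $\Ql$-sheaf $\Fc$ on $\G_m/\F_p$ is \emph{admissible} if:
\begin{enumerate}
\item it is tame at $0$ and its breaks at $\infty$ are at most $1$;
\item $\Fc[1]\cong\FT(C\otimes\Ql)|_{\G_m}$ for a complex $C\in D^b_c(\A^1_{\F_p},\Q_\ell)$.
\end{enumerate}
We let $\Rc_N$ be the set of functions $f:\pi\to\Ql$ that are $\Ql$-linear combinations of characters of subquotients of one admissible sheaf of rank at most $N$. For $a\in\F_p^\times$, we abbreviate $f(\Frob_{a,p})$ to $f(a)$.
\end{definition}

The point of (2) is that $C$ has coefficients in $\Q_\ell$. There is no restriction on the coefficients of the linear combination.

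Every $f\in\Rc_N$ is a continuous class function. If $\rho$ is the representation attached to the admissible sheaf, then
\begin{equation}\label{eq:linear}
f=\lambda\circ\rho\quad\text{for a linear form $\lambda$ on the space of matrices.}
\end{equation}

Multiplication by $b\in\F_p^\times$ on $\G_m$ induces an automorphism of $\pi$, well defined up to conjugation. It preserves $\deg$ and $\Pi$. We write $f_b$ for the composition of $f$ with this automorphism, so that $f_b(a)=f(ab)$.

\begin{lemma}\label{lemma:ring}
Constants belong to $\Rc_1$. If $f\in\Rc_N$ and $f'\in\Rc_{N'}$, then $f+f'\in\Rc_{N+N'}$, $ff'\in\Rc_{NN'}$ and $f_b\in\Rc_N$.
\end{lemma}
\begin{proof}
Condition (1) is stable under direct sums, tensor products and dilations. For condition (2), use the skyscraper sheaf at $0$ and the complexes $C\oplus C'$, $C*C'$ and $[\times b]_*C$, respectively.
\end{proof}

\subsection{Examples}

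By Theorem \ref{thm:FT} (3), every tame perverse $\Q_\ell$-sheaf $K$ gives an admissible sheaf of rank $\sum_xd_x(K)$.

\subsubsection{General exponential sums}

\begin{proposition}\label{prop:Wadm}
There is an integer $N_0=N_0(c)$ such that, if $p>\ell^{N_0}$, every sum \eqref{eq:W} of complexity at most $c$ is of the form $W(a)=f(a)$ with $f\in\Rc_{N_0}$.
\end{proposition}
\begin{proof}
Let $d$ be the order of $\chi$ and let
\[X'=\{(x,z,z'):x\in X,\ z^d=g(x),\ zz'=1\}.\]
View $h$ as a map $X'\to\A^1$ and put $C=Rh_!\Q_\ell$. By Katz's bounds \cite{KatzBetti}, some $N_0(c)$ bounds the sum of the compactly supported Betti numbers of each geometric fibre of $h$, and also that of $(X',\Lc_{\psi(h)})$.

Each ${}^pH^i(C)$ therefore has rank at most $N_0$. Since $p>\ell^{N_0}$, the group $\GL_{N_0}(\Z_\ell)$ has no nontrivial pro-$p$ subgroup, so ${}^pH^i(C)$ is tame. The corresponding admissible sheaf $\Fc_i$ has stalk $H^i_c(X'_{\overline\F_p},\Lc_{\psi(ah)})$ at $a$. Thus $\bigoplus_i\Fc_i$ has rank at most $N_0$.

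The group $\mu_d$ acts on $X'$ over $X$. By the trace formula, $W(a)$ is the alternating sum of the traces of $\Frob_{a,p}$ on the isotypic components of the $\Fc_i$ that correspond to $\chi$.
\end{proof}

\subsubsection{Kloosterman sheaves}\label{subsubsec:Kl}

Let $p\nmid n$. Deligne's sheaf $\Klc_n$ is lisse of rank $n$ on $\G_m$, with trace function $(-1)^{n-1}\Kl_n$. The group $I_0$ acts unipotently and all breaks at $\infty$ equal $1/n$. The group $P_\infty$ acts through $n$ distinct characters, which $I_\infty$ permutes transitively \cite[1.14, 4.1.1]{KatzGKM}. For $b\in\F_p^\times$, put
\[\Fc_b=[a\mapsto ba^n]^*\Klc_n.\]
Then $P_\infty$ acts on $\Fc_b$ through the characters $\psi_{n\beta}$ with $\beta^n=b$ \cite[10.4.5]{KatzGKM}.

The sheaf $\Fc_b$ is admissible. Condition (1) follows from the above. Substituting $x_i\mapsto ax_i$ in the cohomological definition of $\Klc_n$ gives condition (2) with $C=R\Sigma_!\Q_\ell[n-1]$, where $\Sigma$ is the sum map on $\{x_1\cdots x_n=b\}$.

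\subsubsection{Cosets}\label{subsubsec:cosets}

Let $H\le\F_p^\times$ have index $k$. Apply the Fourier transform to the tame perverse sheaf $[x\mapsto x^k]_!\Q_\ell[1]$, where the map goes from $\G_m$ to $\A^1$. The resulting admissible sheaf is the sum of the $k$ characters $\alpha_\chi^{\deg}\cdot(\chi\circ\kappa)$ with $\chi^k=1$, where $-\alpha_\chi\ne0$ is a Gauss sum. By orthogonality, for each $a\in\F_p^\times$ there is $\theta_a\in\Rc_k$ whose restriction to $\pi^1$ is the characteristic function of $\bigcup_{b\in aH}\Omega_b$.

\section{A model for the valuations}\label{sec:model}

\subsection{Model}
We model $\Frob_{a,p}$ by a generic element of $\Omega_a$. The absolute value of $f$ at such an element should be as large as possible.

\begin{definition}
For $f\in\Rc_N$ and $a\in\F_p^\times$, we put
\[\|f\|_a=\max_{g\in\Omega_a}|f(g)|_\ell,\qquad\|f\|=\max_{g\in\pi^1}|f(g)|_\ell=\max_a\|f\|_a,\]
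\[B(f)=\{a\in\F_p^\times:|f(a)|_\ell=\|f\|\},\qquad B^*(f)=\{a\in\F_p^\times:\|f\|_a=\|f\|\}.\]
\end{definition}

We have $|f(a)|_\ell\le\|f\|_a$, so $B(f)\subset B^*(f)$. By \eqref{eq:Omega}, $\|f\|_a$ is the maximum of $|f|_\ell$ on $\gamma\Pi$, for any $\gamma\in\Omega_a$. It follows that
\begin{equation}\label{eq:dilation}
\|f_b\|_a=\|f\|_{ab}.
\end{equation}

\subsection{Accuracy of the model}

\begin{theorem}\label{thm:main}
Let $f\in\Rc_N$. Let $H\le\F_p^\times$ be a subgroup of index $k$ such that $|f(a)|_\ell$ only depends on the coset $aH$.
\begin{enumerate}
\item If $p>\ell^{5N^{2m}}$, then
\[|B(f)|\ge k^{-1/m}\,|B^*(f)|\ge k^{-1/m}\,\frac{p-1}{N}.\]
\item If $p>\ell^{5N^2k^2}$, then $|f(a)|_\ell=\|f\|_a$ for every $a\in\F_p^\times$.
\end{enumerate}
\end{theorem}

One may always take $H$ trivial and $k=p-1$. Suppose now that the $f(a)$ lie in $\Q_\ell(\zeta_p)$, and that the automorphism $\zeta_p\mapsto\zeta_p^\ell$ sends $f(a)$ to $f(\ell a)$. As this automorphism is an isometry, one may then take $H=\langle\ell\rangle$ and $k=r$.

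\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{A maximum principle}

We first treat representations with coefficients in $\Q_\ell$.

\begin{lemma}\label{lemma:cheb}
Let $U\subset\A^1_{\F_p}$ be the complement of at most $N$ geometric points. Let $\rho$ be the sum of the trivial character and of a continuous representation of $\pi(U)$ over $\Q_\ell$ of dimension at most $N$. Let $\sigma$ be a class function on $\pi(U)$ that is a $\Ql$-linear combination of matrix coefficients of $\rho$. If $p>\ell^{5N^2}$, then
\[\max_{x\in U(\F_p)}|\sigma(\Frob_{x,p})|_\ell=\max_{g\in\pi^1(U)}|\sigma(g)|_\ell.\]
\end{lemma}
\begin{proof}
Let the maximum $M$ on the right be attained at $g$. We may assume that $M>0$. The $\Z_\ell$-span $\Ac$ of $\rho(\pi^0(U))$ is a ring, free of rank at most $N^2+1$ over $\Z_\ell$. The group
\[\Delta=\{u\in\pi^0(U):\rho(u)\in1+\ell\Ac\}\]
is normal in $\pi(U)$, and open of index $D\le\ell^{N^2+1}$ in $\pi^0(U)$.

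The closed subgroup generated by $g$ and $\Delta$ meets $\pi^0(U)$ in $\Delta$ and $\pi^1(U)$ in $g\Delta$. It corresponds to a geometrically connected \'etale cover $Y\to U$ of degree $D$, defined over $\F_p$. This cover is geometrically Galois of degree less than $p$, hence tame. So $\chi_c(Y)=D\chi_c(U)$, and $\dim H^1_c(Y_{\overline\F_p},\Q_\ell)\le ND$. Since $N^2D^2\le\ell^{5N^2}<p$, Weil's bound gives
\[|Y(\F_p)|\ge p-ND\sqrt p>0.\]
Thus some $x\in U(\F_p)$ has a Frobenius element of the form $gu$ with $u\in\Delta$.

Write $\rho(u)=1+\ell\sum_ic_i\rho(u_i)$ with $c_i\in\Z_\ell$ and $u_i\in\pi^0(U)$. Then
\[|\sigma(gu)-\sigma(g)|_\ell=\Big|\ell\sum_ic_i\sigma(gu_i)\Big|_\ell<M,\]
so $|\sigma(gu)|_\ell=M$.
\end{proof}

The same conclusion holds on the other side of the Fourier transform, although the finite monodromy groups there usually have more than $p$ elements.

\begin{proposition}\label{prop:max}
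If $f\in\Rc_N$ and $p>\ell^{5N^2}$, then $\max_{a\in\F_p^\times}|f(a)|_\ell=\|f\|$.
\end{proposition}
\begin{proof}
Let $\Fc$ and $C$ be as in the definition of $\Rc_N$, and put $M=\max_a|f(a)|_\ell$. We must show that $\|f\|\le M$.

\emph{Step 1: the inverse transform.} Let $K$ be the direct sum of those Jordan--H\"older factors of ${}^pH^0(C)$ over $\Q_\ell$ that are not geometrically constant. Then $K\otimes\Ql$ is a direct sum of irreducible perverse sheaves $K_i$, none of which is geometrically constant. By Theorem \ref{thm:FT} (1), $\FT(K_i)$ is irreducible and restricts to $\Fc_i[1]$ on $\G_m$, where the $\Fc_i$ are the Jordan--H\"older factors of $\Fc$.

Each $\Fc_i$ is tame at $0$, with breaks at most $1$ at $\infty$. Theorem \ref{thm:FT} (2), applied to $\FT(K_i)$ and then to $K_i$, gives
\[\rank K_i=d_0(\FT(K_i))\le\rank\Fc_i,\qquad\sum_xd_x(K_i)\le\rank\Fc_i.\]
So $K$ has rank at most $N$, and it is lisse on $U=\A^1\setminus S$, where $S$ has at most $N$ geometric points.

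Write $f=\sum_ic_i\tr\Fc_i$. For $e\ge1$, define $s_e:\F_{p^e}\to\Ql$ by
\[s_e=c_0+\sum_ic_i\,t_{K_i,e},\]
where the constant $c_0$ is chosen so that $\sum_{x\in\F_p}s_1(x)=0$. Then
\begin{equation}\label{eq:fourier}
f(\Frob_{a,p^e})=\sum_{x\in\F_{p^e}}s_e(x)\psi(\tr(ax))\qquad(a\in\F_{p^e}^\times).
\end{equation}
As $|p|_\ell=1$, Fourier inversion for $e=1$ shows that $|s_1(x)|_\ell\le M$ for all $x\in\F_p$.

For $x\in U(\F_{p^e})$ we have $s_e(x)=\sigma(\Frob_{x,p^e})$, with a function $\sigma$ as in Lemma \ref{lemma:cheb} that does not depend on $e$. By that lemma, $|\sigma|_\ell\le M$ on $\pi^1(U)$.

\emph{Step 2: passing to extensions.} Fix $M'>M$. We claim that there is an integer $\nu\ge1$ such that
\begin{equation}\label{eq:ext}
|s_e(x)|_\ell\le M'\quad\text{whenever }e\equiv1\ (\mathrm{mod}\ \nu)\text{ and }x\in\F_{p^e}.
\end{equation}
The set $\{g\in\pi(U):|\sigma(g)|_\ell\ge M'\}$ is compact, and its image in $\widehat\Z$ does not contain $1$. This image therefore avoids $1+\nu\widehat\Z$ for some $\nu$, which settles the points of $U$.

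We may assume that $N!$ divides $\nu$, and then $S(\F_{p^e})=S(\F_p)$. For $x\in S(\F_p)$, the value $s_e(x)$ is a fixed linear combination of $e$th powers of $\ell$-adic units. It is thus within $M'$ of $s_1(x)$ when $\nu$ is sufficiently divisible. This proves \eqref{eq:ext}.

\emph{Step 3: conclusion.} By \eqref{eq:fourier}, \eqref{eq:ext} and the ultrametric inequality, the open set
\[\{g\in\pi:|f(g)|_\ell>M',\ \deg g\in1+\nu\widehat\Z\}\]
contains no Frobenius element of a closed point of $\G_m$. These elements are dense in $\pi$ by Chebotarev's theorem, so the set is empty. Hence $\|f\|\le M'$ for every $M'>M$.
\end{proof}

\subsection{Multiplicativity}

The following is an analogue of Gauss's lemma on the content of polynomials.

\begin{proposition}\label{prop:mult}
Let $f\in\Rc_N$ and $f'\in\Rc_{N'}$. If $p>2^{N^2+N'^2}$, then $\|ff'\|_a=\|f\|_a\|f'\|_a$ for all $a\in\F_p^\times$.
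\end{proposition}
\begin{proof}
We may assume that $\|f\|_a=\|f'\|_a=1$. Write $f=\lambda\circ\rho$ and $f'=\lambda'\circ\rho'$ as in \eqref{eq:linear}. These data are defined over a finite extension of $\Q_\ell$, with ring of integers $\Oc$. Let $\Ac$ and $\Ac'$ be the $\Oc$-spans of $\rho(\Pi)$ and $\rho'(\Pi)$, and put
\[V=(\Ac\oplus\Ac')\otimes_\Oc\Fl,\qquad v=(1,1)\in V.\]
Then $\dim V\le N^2+N'^2$, and $\Pi$ acts on $V$ by left multiplication, through a finite quotient.

Fix $\gamma\in\Omega_a$. The forms $x\mapsto\lambda(\rho(\gamma)x)$ on $\Ac$ and $x\mapsto\lambda'(\rho'(\gamma)x)$ on $\Ac'$ take values in $\Oc$. They induce linear forms $\phi,\phi'$ on $V$, and for $u\in\Pi$ the elements $\phi(uv)$ and $\phi'(uv)$ are the reductions of $f(\gamma u)$ and $f'(\gamma u)$. In particular, neither form vanishes identically on $\Pi v$.

Consider the $\Pi$-stable algebraic set
\[Z=\{x\in V:\phi(ux)\phi'(ux)=0\text{ for all }u\in\Pi\}.\]
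If a subspace $V'\le V$ is not contained in $Z$, one of the equations shows that $Z\cap V'$ lies in the union of two hyperplanes of $V'$. By induction on the dimension, $Z$ is a union of at most $2^{\dim V}<p$ subspaces. So $\Pi$ permutes the irreducible components of $Z$ through a group of order prime to $p$. It must therefore stabilize each of them.

Suppose that $\|ff'\|_a<1$. Then $v\in Z$, so the whole orbit $\Pi v$ lies in one irreducible component of $Z$. The product $\phi\phi'$ vanishes on this component, hence so does $\phi$ or $\phi'$. This is a contradiction.
\end{proof}

\subsection{The size of $B^*(f)$}

\begin{lemma}\label{lemma:BCH}
If $f\in\Rc_N$, then $|B^*(f)|\ge(p-1)/N$.
\end{lemma}
\begin{proof}
Choose $\tau\in\pi^0$ such that $\xi=\kappa(\tau)$ generates $\F_p^\times$. The characteristic polynomial of $\rho(\tau)$ is monic of degree at most $N$, with integral coefficients. Let $a\in\F_p^\times$ and $g\in\Omega_a$. By \eqref{eq:linear} and the Cayley--Hamilton theorem, the sequence $f(\tau^jg)$ satisfies the corresponding linear recurrence. Hence
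\[|f(\tau^jg)|_\ell\le\max_{0\le i<N}\|f\|_{a\xi^i}\qquad(j\ge0).\]
Every element of $\pi^1$ is of the form $\tau^jg$ with $j\ge0$ and $g\in\Omega_a$. So, for each $a$, one of $a,a\xi,\dots,a\xi^{N-1}$ belongs to $B^*(f)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both parts are trivial if $\|f\|=0$, so we assume that $\|f\|=1$.

(1) Let $b_1,\dots,b_m\in B^*(f)$. By Lemma \ref{lemma:ring}, $F=f_{b_1}\cdots f_{b_m}$ belongs to $\Rc_{N^m}$. Since $p>2^{2N^{2m}}$, Proposition \ref{prop:mult} and \eqref{eq:dilation} give
\[\|F\|_1=\prod_{i=1}^m\|f\|_{b_i}=1.\]
By Proposition \ref{prop:max}, there is $a\in\F_p^\times$ with $\prod_i|f(ab_i)|_\ell\ge1$. Each factor is at most $1$, so $ab_i\in B(f)$ for all $i$.

Since $B(f)$ is stable under $H$, we have shown that
\[B^*(f)^m\subset\bigcup_{a\in\F_p^\times/H}\big(a^{-1}B(f)\big)^m\]
inside $(\F_p^\times)^m$. Therefore $|B^*(f)|^m\le k\,|B(f)|^m$. The second inequality is Lemma \ref{lemma:BCH}.

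(2) Let $\theta_a\in\Rc_k$ be the function from Section \ref{subsubsec:cosets}. Proposition \ref{prop:max} applies to $f\theta_a\in\Rc_{Nk}$ and gives
\[|f(a)|_\ell=\max_{b\in aH}|f(b)|_\ell=\|f\theta_a\|\ge\|f\|_a.\qedhere\]
\end{proof}

\section{Computations in the model}\label{sec:comp}

By the \emph{reduction} of a lisse sheaf on $\G_m$ we mean the semisimplified representation of $\pi$ over $\Fl$ obtained from a stable lattice. As $P_\infty$ is a pro-$p$ group, distinct characters of $P_\infty$ remain distinct after reduction.

We will use Burnside's theorem in the following form: if $V_1,\dots,V_j$ are pairwise non-isomorphic irreducible representations of $\Pi$ over $\Fl$, then the image of $\Pi$ spans $\prod_i\End(V_i)$.

\subsection{Kloosterman sums}

We do not need to know the finite monodromy groups. The following is enough.

\begin{lemma}\label{lemma:irred}
If $n$ is prime to $\ell p$, the reduction $V$ of $\Klc_n$ is irreducible under $\Pi$.
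\end{lemma}
\begin{proof}
By Section \ref{subsubsec:Kl}, $V$ is irreducible under $I_\infty$ and multiplicity-free under $P_\infty\le\Pi$. By Clifford's theorem, its restriction to $\Pi$ is a sum of $j$ non-isomorphic irreducible representations, which $\pi^0$ permutes transitively. In particular $j\mid n$. By \eqref{eq:inertia}, $I_0$ also permutes them transitively. But $I_0$ acts unipotently, hence through an $\ell$-group. So $j$ is a power of $\ell$, and $j=1$.
\end{proof}

\begin{proposition}\label{prop:modelKl}
Let $n\ge2$ be prime to $\ell p$ and let $I\subset\F_p^\times$ be nonempty. Let $w_b$ $(b\in I)$ be units of $\overline\Z_\ell$ and let $t\in\overline\Z_\ell$. Then
\[f=(-1)^{n-1}\sum_{b\in I}w_b\tr\Fc_b-t\]
belongs to $\Rc_{n|I|+1}$ and satisfies $\|f\|_a=1$ for all $a\in\F_p^\times$.
\end{proposition}
\begin{proof}
The first assertion follows from Lemma \ref{lemma:ring} and Section \ref{subsubsec:Kl}. The cover $a\mapsto ba^n$ is geometrically cyclic of degree prime to $p$, so it maps $\Pi$ onto $\Pi$. By Lemma \ref{lemma:irred}, the reduction $V_b$ of $\Fc_b$ is irreducible under $\Pi$. The action of $P_\infty$ shows that the $V_b$ are nontrivial and pairwise non-isomorphic. Hence $\Pi$ spans $\Fl\times\prod_b\End(V_b)$, and so does every coset $\gamma\Pi$. The reduction of $f$ is given by a nonzero linear form on this space, so it does not vanish identically on $\gamma\Pi$.
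\end{proof}

\subsection{Sums with distinct critical values}

\begin{proposition}\label{prop:modelWeil}
Let $K$ be a tame perverse $\Q_\ell$-sheaf with $d_x(K)\le1$ for all $x$, and let $f$ be the character of the associated admissible sheaf $\Fc$. If $\|f\|=1$, then $\|f\|_a=1$ for all $a\in\F_p^\times$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:FT} (3), the reduction $V$ of $\Fc$ is a sum of lines on which $P_\infty$ acts by distinct characters $\psi_x$. So the restriction of $V$ to $\Pi$ is a sum of non-isomorphic irreducible representations $V_i$, each of which is a sum of some of these lines.

The $\psi_x$ extend to characters of $I_\infty$, so $I_\infty$ preserves each line. By \eqref{eq:inertia}, $\pi^0$ preserves each $V_i$. All elements of $\pi^1$ therefore induce the same permutation of the $V_i$. If this permutation had no fixed point, the trace of $V$ would vanish on $\pi^1$, contrary to $\|f\|=1$. So it fixes some $V_i$. By Burnside's theorem, the trace then vanishes identically on no coset $\gamma\Pi\subset\pi^1$.
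\end{proof}

\subsection{Characteristic polynomials}

\begin{proposition}\label{prop:modelL}
Let $\Gc$, $d$, $N$ and $T$ be as in Proposition \ref{prop:L}, with $p>d$. Let $\rho$ be the representation of the admissible sheaf $\Fc$ attached to $\Gc[1]$. Then $f=\det(1-T\rho)$ belongs to $\Rc_N$, and $\|f\|_a=1$ for all $a\in\F_p^\times$.
\end{proposition}
\begin{proof}
The sheaf $\Fc$ has rank $d$, and its exterior powers are subquotients of the admissible sheaf $(\Fc\oplus\Ql)^{\otimes d}$. So $f\in\Rc_N$. Its values are integral.

By Theorem \ref{thm:FT} (3), the space of $\rho$ is $\bigoplus_xV_x$, where $x$ runs over the singularities of $\Gc$ in $\overline\F_p$ and $P_\infty$ acts on $V_x$ by $\psi_x$. As $\kappa(I_\infty)=\F_p^\times$, we can choose $\gamma\in\Omega_a$ in the decomposition group at $\infty$. It permutes the $V_x$ cyclically along the Galois orbits of singularities.

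Let $u\in P_\infty$ and $z=\psi_1(u)$; every $z\in\mu_p$ occurs in this way. If $x$ has degree $j$ and trace $t_x$ over $\F_p$, then $(\gamma u)^j$ acts on $V_x$ as $z^{t_x}\rho(\gamma)^j$. Taking one $x$ in each orbit, we get
\[f(\gamma u)=\prod_x\det\big(1-z^{t_x}T^j\rho(\gamma)^j\mid V_x\big).\]
The factor at $x$ is a polynomial in $z^{t_x}$ with integral coefficients, constant term $1$ and degree at most $\dim V_x$. Since $t_x\ne0$ and $\mu_p$ injects into $\Fl$, this factor is a unit for all but at most $\dim V_x$ values of $z$. As $p>d$, some $z$ makes all the factors units.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Arbitrary exponential sums}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $N=N_0(c)+1$ and lift $t$ to $\overline\Z_\ell$. By Proposition \ref{prop:Wadm}, $W(a)-t=f(a)$ with $f\in\Rc_N$. If the set in (1) is nonempty, Proposition \ref{prop:max} gives $\|f\|=1$, and the set equals $B(f)$. We conclude by Theorem \ref{thm:main} (1) with $k=p-1$.

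For (2), take $t=0$ and $k=r$. The $W(a)$ are the Galois conjugates of $W(1)$. So the proportion of $a$ with $W(a)\not\equiv0$ equals the proportion of primes above $\ell$ that do not divide $W(1)$. It is positive, because $\ell$ is unramified and $\ell\nmid W(1)$. By Theorem \ref{thm:main} (1), it is at least $r^{-1/m}/N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:LC}]
The linear complexity of a $p$-periodic sequence with values in $\Fl$ is the dimension of the span of its shifts. This is the number of its nonzero Fourier coefficients.

Lift $\phi$ to a map with values in $\overline\Z_\ell$, and interpolate the lift by a polynomial of degree at most $d$ over $\Ql$. At nonzero frequencies, the Fourier transform of the lifted sequence is then a linear combination of $d$ sums of complexity at most $c$. For large $p$, it is thus given by some $f\in\Rc_{cN_0(c)}$. The values $f(a)$ are integral, and one of them is a unit because the sequence is not constant. So $\|f\|=1$ by Proposition \ref{prop:max}. We apply Theorem \ref{thm:main} (1) with $k=p-1$ and $m$ maximal, so that $m\gg_{c,\ell}\log\log p$.
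\end{proof}

\subsection{Kloosterman sums and Weil sums}

\begin{proof}[Proof of Proposition \ref{prop:Kl}]
The hypotheses imply that $p>n$. Lift $w_b$ and $t$ to $\Z$ and let $f$ be as in Proposition \ref{prop:modelKl}, so that
\[f(a)=\sum_{b\in I}w_b\Kl_n(ba^n)-t\qquad\text{and}\qquad B^*(f)=\F_p^\times.\]
Theorem \ref{thm:main} applies with $k=r$. Its second part at $a=1$ gives (2).

Its first part gives $P(f(a)\not\equiv0)\ge r^{-1/m}$. Apply this to each dilate $x_0I$ and average over $x_0\in\F_p^\times$. Since $x=x_0a^n$ is then uniformly distributed, we obtain (1). For coefficients in $\Fl$, lift them to $\overline\Z_\ell$ and take $k=p-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:partial}]
Let $L\ge1$ be maximal with $p>\ell^{5(nL+1)^2r^2}$; if there is no such $L$, the bound is trivial. By Proposition \ref{prop:Kl} (2), no nonempty sum of at most $L$ consecutive Kloosterman sums reduces to zero. So two of the integers $k$ being counted differ by more than $L$. Their proportion is $O(1/L)$, and $1/L\ll nr(\log\ell/\log p)^{1/2}$ by maximality.
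\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Weil}]
The perverse sheaf $K=h_*\Q_\ell[1]$ is tame, as $p>d$. It has $d_x(K)=1$ at the $d-1$ critical values and $d_x(K)=0$ elsewhere. The associated $f\in\Rc_{d-1}$ satisfies $f(a)=-\sum_x\psi(ah(x))$.

Suppose that $\ell$ divides $f(1)$ in $\Z[\zeta_p]$. Then the sizes of the $p$ fibres of $h:\F_p\to\F_p$ are all congruent modulo $\ell$. Their sum is $p$, so they are all congruent to $1$. Hence $h$ is surjective, which we excluded.

Thus $\|f\|=1$. By Proposition \ref{prop:modelWeil} and Theorem \ref{thm:main} (2) with $k=r$, all the conjugates $f(a)$ are $\ell$-adic units.
\end{proof}

\subsection{$L$-values}

\begin{proof}[Proof of Proposition \ref{prop:L}]
Let $f$ be as in Proposition \ref{prop:modelL}. The trace formula gives $f(a)=L(\Gc\otimes\Lc_{\psi(ax)},T)$. By the Euler product, this polynomial in $T$ has coefficients in $\Q_\ell(\zeta_p)$, and $\zeta_p\mapsto\zeta_p^\ell$ replaces $a$ by $\ell a$. Both assertions follow from Theorem \ref{thm:main} with $k=r$.
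\end{proof}

\section{Comments on the ranges}\label{sec:ranges}

\subsection{The hypotheses}

The functions $\theta_a$ show that the factor $1/N$ in Theorem \ref{thm:main} (1) cannot be dropped in general. The condition $\ell\nmid n$ in Proposition \ref{prop:Kl} cannot be dropped either. If $b$ is not a square, the involution $x\mapsto b/x$ has no fixed point, so $\Kl_2(b)$ is divisible by $2$.

\subsection{Limitations}

For fixed $\ell\nmid n$ and all large $p$, one expects each residue class to contain $o(p)$ of the sums $\Kl_n(b)$. We have proved this, in the strongest form, when $r=o(\sqrt{\log p})$. For general $p$, our lower bound $p^{1-o(1)}$ falls short of a positive proportion. The obstacle is that a product of $m$ dilates has rank $N^m$, so that Lemma \ref{lemma:cheb} requires $m\ll\log\log p$. The same lemma restricts $\ell$ to be at most a small power of $p$.

\subsection{The zeros of $\Kl_2$}

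In one special case, a different argument gives a positive proportion with no condition on $r$ or on the size of $\ell$. It uses Ihara's idea \cite{Ihara} of counting points that split completely over $\F_{p^2}$.

\begin{proposition}
For any distinct odd primes $\ell$ and $p$, we have
\[|\{b\in\F_p^\times:\Kl_2(b)\equiv0\}|\le p/2+1.\]
\end{proposition}
\begin{proof}
Call this set $Z$, and assume that it is nonempty. Let $\Gamma\le\PGL_2(\Fl)$ be the image of $\pi^0$ under the reduction of $\Klc_2$.

Suppose that $\Gamma$ has a normal Sylow $p$-subgroup. Then the image of $\Pi$ in $\GL_2(\Fl)$ is nilpotent and generated by $p$-elements, hence a $p$-group. Such a group has no irreducible representation of dimension $2$, contradicting Lemma \ref{lemma:irred}. By Sylow's theorems, $|\Gamma|\ge p(p+1)$.

For $b\in Z$, the image of $\Frob_{b,p}$ has trace zero, so the image of $\Frob_{b,p^2}$ is a scalar. Hence the projective representation defines a geometrically connected Galois cover $Y\to\G_m$ over $\F_{p^2}$, with group $\Gamma$, in which all points of $Z$ split completely.

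This cover is tame at $0$ and has breaks at most $1/2$ at $\infty$. The Euler--Poincar\'e formula gives $\dim H^1_c(Y_{\overline\F_p},\Q_\ell)\le1+|\Gamma|/2$. By Weil's bound,
\[|Z|\,|\Gamma|\le|Y(\F_{p^2})|\le p^2+p+p\,|\Gamma|/2.\qedhere\]
\end{proof}

This argument needs the Frobenius elements in question to have projective order $2$, so it does not apply to other residue classes or to higher ranks.

\end{document}
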